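\documentclass[1p,final]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\support}{{\mathrm{Suppt}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\bzero}{{\mathbf{0}}}

\begin{document}

\begin{frontmatter}

\title{Minimal Linear Codes from Hamming Balls: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimal linear codes are used in secret sharing and in secure two-party computation. Heng, Ding and Zhou obtained the first infinite family of nonbinary minimal codes violating the Ashikhmin-Barg condition, by means of Walsh transforms and Krawtchouk polynomials. The first aim of this paper is to prove their theorem in full by restricting codewords to the lines parallel to one coordinate axis. This gives the minimality, the dimension, and the exact minimum and maximum weights, using only linear equations in one unknown and the binomial theorem. The second aim is to show that the same proof works over $\gf(q)$ for every $q\geq 3$ and yields $w_{\min}/w_{\max}<1/(q-1)$. In particular, the numerical condition in their theorem is always satisfied.
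\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\gf(q)$ be the field of order $q$, and let $\gf(q)^*$ be its set of nonzero elements. The support $\support(\ba)$ of a vector $\ba\in\gf(q)^n$ is the set of positions at which $\ba$ is nonzero, and the weight $\wt(\ba)$ is the size of this set. For a linear code $\C\subseteq\gf(q)^n$, we write $w_{\min}$ and $w_{\max}$ for the least and greatest weights of its nonzero codewords. The parameters of $\C$ are $[n,\,\dim\C,\,w_{\min}]$.

We say that $\ba$ \emph{covers} $\bb$, and write $\bb\preceq\ba$, if $\support(\bb)\subseteq\support(\ba)$. In other words, $\bb$ vanishes wherever $\ba$ does. The code $\C$ is \emph{minimal} if each of its codewords covers no codewords other than its own scalar multiples.

Such codes arise in secret sharing \cite{Massey93} and in secure two-party computation \cite{CCP14}. Ashikhmin and Barg \cite{AB98} proved that $w_{\min}/w_{\max}>(q-1)/q$ implies minimality. Infinite families of binary minimal codes violating this condition were found in \cite{CH18} and \cite{DHZ}. The first nonbinary family is due to Heng, Ding and Zhou \cite{HDZ}, and is the case $q=3$ of the following construction. Put
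$$
S=\{x\in\gf(q)^m: 1\leq\wt(x)\leq k\},\qquad\mbox{so that}\qquad |S|=\sum_{j=1}^{k}(q-1)^j\binom{m}{j}.
$$
Let $g:\gf(q)^m\to\gf(q)$ be $1$ on $S$ and $0$ elsewhere, and let
$$
\C_g=\left\{(ug(x)+v\cdot x)_{x\in\gf(q)^m\setminus\{\bzero\}}: u\in\gf(q),\ v\in\gf(q)^m\right\}.
$$
Their main theorem is the following \cite[Theorem 18]{HDZ}.

\begin{theorem}[Heng-Ding-Zhou]\label{thm-HDZ}
For $q=3$, $m\geq 5$ and $2\leq k\leq\lfloor\frac{m-1}{2}\rfloor$, the code $\C_g$ is a minimal $\left[3^m-1,\ m+1,\ \sum_{j=1}^k2^j\binom{m}{j}\right]$ code, and $w_{\min}/w_{\max}\leq 2/3$ is equivalent to
\begin{equation}\label{eqn-HDZ}
3\sum_{j=1}^{k}2^{j}\binom{m}{j}\leq 2(3^{m}-3^{m-1})+2^{k+1}\binom{m-1}{k}-2.
\end{equation}
\end{theorem}

The proof in \cite{HDZ} turns minimality into conditions on the Walsh spectrum of $g$, in six cases. It then checks these conditions, and finds the extreme weights, by estimating Krawtchouk polynomials.

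Several more direct proofs of the minimality have appeared since. For odd $q$, Bartoli and Bonini \cite{BB19} count the vectors of large weight in a hyperplane and then distinguish three cases. They also obtain $w_{\min}$ under a numerical hypothesis, and a lower bound on $w_{\max}$. Bonini and Borello \cite{BoBo} deduce the minimality from a theorem on cutting blocking sets, and Sorci \cite{Sorci} gives a related criterion for characteristic functions. The proof closest to ours is that of Wu, Lu and Cao \cite[Section 4]{WLC}, which covers every $q\geq 3$ and a larger class of functions. It uses a rank criterion for minimal codewords, three lemmas that construct special bases, and three cases. It does not treat the extreme weights. The last assertion of Theorem \ref{thm-HDZ} rests on the exact value of $w_{\max}$, and the only derivation of this value known to us is the one in \cite{HDZ}.

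The first aim of this paper is to derive all of Theorem \ref{thm-HDZ} from one observation: $g$ is constant on a line parallel to a coordinate axis, unless the other coordinates have weight $0$ or $k$. The proof needs no character sums, minimality criterion or construction of bases, and it quotes no earlier result. The second aim is to extend the whole theorem to every $q\geq 3$, a problem raised at the end of \cite{HDZ}. This costs no extra work, so we treat all such $q$ at once.

Section \ref{sec-lines} describes a codeword on an axis-parallel line. Section \ref{sec-codes} determines the parameters of $\C_g$, proves its minimality, and deduces Theorem \ref{thm-HDZ}. Section \ref{sec-conclusion} contains some closing comments.

\section{Axis-parallel lines and their properties}\label{sec-lines}

From here on, $q\geq 3$ and $2\leq k\leq (m-1)/2$. We regard a codeword as the function
$$
\bc_{u,v}(x)=ug(x)+v\cdot x
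$$
on all of $\gf(q)^m$. This does not change its support, since $\bc_{u,v}(\bzero)=0$. The function $g$ is invariant under permutations of the coordinates of $x$. Hence, when considering a codeword with $v\neq\bzero$, we may assume that $v_1\neq 0$.

The space $\gf(q)^m$ is the disjoint union of the $q^{m-1}$ lines
$$
L_y=\{(t,y): t\in\gf(q)\},\qquad y\in\gf(q)^{m-1}.
$$
Sorting the zeros of a codeword by $\wt(y)$ is also the basis of the estimates in \cite{BB19}, and axis-parallel lines are used to meet all affine hyperplanes in \cite{Sorci}.

\begin{lemma}\label{lem-line}
Let $\bc=\bc_{u,v}$ with $v_1\neq 0$, and let $y\in\gf(q)^{m-1}$.
\begin{itemize}
\item[(1)] The codeword $\bc$ is nonzero at some point of $L_y$.
\item[(2)] If $\wt(y)\notin\{0,k\}$, then $\bc$ has exactly one zero on $L_y$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v_1\neq 0$, the function $\bc$ is injective on any subset of $L_y$ on which $g$ is constant. The $q-1\geq 2$ points with $t\neq 0$ form such a subset, as they all have weight $\wt(y)+1$. This gives (1). The remaining point has weight $\wt(y)$, so $g$ is constant on the whole line if $\wt(y)\notin\{0,k\}$. This gives (2).
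\end{proof}

\section{The parameters and the minimality of the codes}\label{sec-codes}

\subsection{The dimension and the extreme weights}

Part (1) of Lemma \ref{lem-line} leads to the minimum weight.

\begin{lemma}\label{lem-min}
The code $\C_g$ has dimension $m+1$, and $w_{\min}=|S|<q^{m-1}$.
\end{lemma}

\begin{proof}
In the expansion $q^m=\sum_{j=0}^m(q-1)^j\binom{m}{j}$, the terms with $j\leq k$ add up to $|S|+1$. For each such $j$ we have $m-j>k\geq j$, so the term of index $m-j$ is at least $q-1$ times the term of index $j$. Thus $q^m\geq q(|S|+1)$, and $|S|<q^{m-1}$.

If $v\neq\bzero$, then $\wt(\bc_{u,v})\geq q^{m-1}$ by Lemma \ref{lem-line}(1). If $v=\bzero$ and $u\neq 0$, then $\wt(\bc_{u,v})=|S|>0$. Hence the linear map $(u,v)\mapsto\bc_{u,v}$ is injective, and $w_{\min}=|S|$.
\end{proof}

Part (2) leads to the maximum weight. Let $N=(q-1)^k\binom{m-1}{k}\geq 1$ be the number of lines $L_y$ with $\wt(y)=k$.

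\begin{lemma}\label{lem-max}
The code $\C_g$ has $w_{\max}=(q-1)q^{m-1}+N-1$.
\end{lemma}

\begin{proof}
If $u=0$ or $v=\bzero$, then $\wt(\bc_{u,v})$ is $0$, $|S|$ or $(q-1)q^{m-1}$, none of which exceeds the stated value. Now let $u\neq 0$ and $v_1\neq 0$. The line $L_{\bzero}$ contributes $q-2$ to the weight, since the zeros on it are $t=0$ and $t=-u/v_1$. Each of the $N$ lines with $\wt(y)=k$ contributes at most $q$. Every other line contributes $q-1$ by Lemma \ref{lem-line}(2). Therefore
$$
\wt(\bc_{u,v})\leq (q-1)q^{m-1}+N-1.
$$
The codeword $g(x)+x_1$ attains this bound. Indeed, on a line with $\wt(y)=k$ it equals $1$ for $t=0$ and $t$ for $t\neq 0$, so it has no zero there.
\end{proof}

\subsection{Why are the codes minimal?}

The idea is to make the covered codeword constant on lines on which the covering codeword has a zero.

\begin{lemma}\label{lem-minimal}
The code $\C_g$ is minimal.
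\end{lemma}

\begin{proof}
Let $\ba=\bc_{u,v}$ be nonzero, and let $\bb=\bc_{u',v'}\preceq\ba$. We show that $\bb$ is a multiple of $\ba$.

Case I: $v\neq\bzero$, say $v_1\neq 0$. Subtracting a multiple of $\ba$ from $\bb$ preserves $\bb\preceq\ba$, so we may assume that $v'_1=0$. Let $j\geq 2$ and $s\in\gf(q)^*$. Consider the line on which $x_1$ is free, $x_j=s$, and all other coordinates are zero. It lies in $S$, as $k\geq 2$, so $\bb$ has the constant value $u'+sv'_j$ on it. By Lemma \ref{lem-line}(2), $\ba$ has a zero on it. Hence
$$
u'+sv'_j=0.
$$
Two different values of $s$ give $v'_j=u'=0$. Thus $\bb=\bzero$.

Case II: $v=\bzero$, so that $\ba=ug$ with $u\neq 0$. At every $x$ of weight $m$ we have $g(x)=\ba(x)=0$, and therefore $v'\cdot x=\bb(x)=0$. Comparing two such vectors that differ only in position $j$ gives $v'_j=0$, for every $j$. Thus $\bb=u'g$ is a multiple of $\ba$.
\end{proof}

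\begin{rem}
Vectors of weight at most $2$ and of weight $m$ are also the test points in \cite{WLC}, and the comparison in Case II is used in \cite{BoBo}. The saving comes from the reduction to $v'_1=0$. After it, the zeros of $\ba$ need not be located or shown to span anything, and $u=0$ is no longer a separate case.
\end{rem}

\subsection{A family of minimal linear codes with $w_{\min}/w_{\max}<1/(q-1)$}

The three lemmas above combine into the following statement.

\begin{theorem}\label{thm-main}
Let $q\geq 3$ be a prime power, let $m\geq 5$, and let $2\leq k\leq\lfloor\frac{m-1}{2}\rfloor$. Then $\C_g$ is a minimal code with parameters
$$
\left[q^m-1,\ m+1,\ \sum_{j=1}^k(q-1)^j\binom{m}{j}\right].
$$
Moreover,
$$
w_{\max}=q^m-q^{m-1}+(q-1)^k\binom{m-1}{k}-1
\qquad\mbox{and}\qquad
\frac{w_{\min}}{w_{\max}}<\frac{1}{q-1}<\frac{q-1}{q}.
$$
\end{theorem}

\begin{proof}
Apply Lemmas \ref{lem-min}, \ref{lem-max} and \ref{lem-minimal}. The bound on the ratio holds because $w_{\min}<q^{m-1}$ and $w_{\max}\geq(q-1)q^{m-1}$.
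\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-HDZ}]
Take $q=3$ in Theorem \ref{thm-main}. The two sides of (\ref{eqn-HDZ}) are then $3w_{\min}$ and $2w_{\max}$.
\end{proof}

Theorem \ref{thm-main} also shows that (\ref{eqn-HDZ}) holds for every admissible pair $(m,k)$. In \cite{HDZ} this is stated for $k=2$.

\begin{example}
Let $q=3$, $m=5$ and $k=2$. Then $w_{\min}=|S|=10+40=50$. The codeword $g(x)+x_1$ has weight $1$ on $L_{\bzero}$, weight $3$ on each of the $24$ lines with $\wt(y)=2$, and weight $2$ on each of the other $56$ lines. Hence $w_{\max}=1+72+112=185$. Both values agree with the weight enumerator in \cite[Example 1]{HDZ}.
\end{example}

\section{Concluding remarks}\label{sec-conclusion}

One partition of $\gf(q)^m$ into parallel lines gives every assertion of the Heng-Ding-Zhou theorem, over every finite field with at least three elements. The argument compares two distinct nonzero scalars, so it does not apply as it stands to the binary codes of \cite{DHZ}.

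The other principal result of \cite{HDZ}, a weight criterion for minimality (Theorem 11 there), was not needed above. For completeness we note that it follows from the standard count of the support of a two-dimensional code. For all $\ba,\bb\in\gf(q)^n$ and every prime power $q$,
$$
\wt(\bb)+\sum_{c\in\gf(q)^*}\wt(\ba+c\bb)-(q-1)\wt(\ba)=q\,|\support(\bb)\setminus\support(\ba)|.
$$
Indeed, position $i$ contributes $0$ to the left side if $b_i=0$, contributes $1+(q-2)-(q-1)=0$ if $a_ib_i\neq 0$, and contributes $q$ if $a_i=0\neq b_i$. A linear code is therefore minimal exactly when the left side is nonzero for all linearly independent codewords $\ba,\bb$, which is their criterion.

\end{document}
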